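# A Hörmander theorem for randomly switched vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary laws of processes obtained by switching randomly between finitely many smooth flows. Under Hörmander's condition, with brackets of any length, the stationary density is $C^k$ once the switching rate exceeds $C(k+1)$. This proves a conjecture of Benaïm and Tough, under a weaker hypothesis and with state-dependent rates. For pairwise bracket-generating fields we give an explicit rate threshold for $C^s$ regularity, which cannot be improved in general. For arbitrary rates we show that singularities lie on infinite abnormal trajectories. This proves an interior smoothness conjecture of Bakhtin, Hurth, Lawley and Mattingly.

## 1. Introduction

### Setting

Let $E$ be a set of $n\ge2$ states, and let $v_i$, $i\in E$, be smooth vector fields on $\mathbb R^d$ with flows $\varphi^i_t$. Let $M$ be a nonempty compact set that is forward invariant under every flow. Let $q_{ij}\ge0$, $i\ne j$, be smooth functions, and put $q_i=\sum_{j\ne i}q_{ij}$. We assume that the corresponding rate matrix $Q(x)$ is irreducible for every $x\in M$. After a modification away from $M$, all $v_i$ and $q_{ij}$ have compact support.

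The process $(X,I)$ on $M\times E$ follows $\dot X=v_I(X)$, while $I$ jumps from $i$ to $j$ at rate $q_{ij}(X)$. It is Feller, so it has at least one stationary law $\pi=(\pi_i)_{i\in E}$. We write $\pi\in C^s$ if each $\pi_i$ has a density that, extended by zero outside $M$, belongs to $C^s(\mathbb R^d)$. For noninteger $s$ this is the Hölder space.

Let $\mathcal H$ be the open set where the $v_i$ and their iterated Lie brackets span $\mathbb R^d$. This is the *weak Hörmander condition*. Define $\mathcal H_{ij}$ in the same way, using only $v_i$ and $v_j$.

### Previous results

If $\mathcal H$ contains a point accessible from all of $M$, the stationary law is unique and absolutely continuous [BH, BLMZ]. Czapla, Horbacz and Wojewódka-Ściążko [CHW] proved an absolute continuity theorem that also allows jumps of the position. In contrast with diffusions, the density can be unbounded, and Malrieu [Ma, Open Question 4] asked what can be said about its smoothness. The best answers known to us are the following.

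* In dimension one, the density is smooth away from the zeros of the fields [BHM].
* For two everywhere transverse fields on the two-torus, smoothness was proved under additional hypotheses in [BHLM1]. Benaïm and Tough [BT2] gave a precise condition for $C^k$ regularity in terms of the rates and Floquet exponents.
* For two linear contractions of the plane, Bakhtin, Hurth, Lawley and Mattingly [BHLM2] proved local boundedness in the interior of the support. They conjectured that the density is $C^\infty$ there. For two stable linear fields in $\mathbb R^d$, Benaïm and Bichard [BB] gave quantitative rate conditions for a $C^k$ density.
* For general fields and constant rates, Benaïm and Tough [BT1] proved $C^k$ regularity under sufficiently fast switching; see also [BT2, §4.4]. Besides accessibility, the theorem of [BT1] requires the fields and their *first* brackets to span on the whole global attractor of the averaged flow. Conjecture 2.9 of [BT1] states that brackets of arbitrary length suffice.

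### New results

Let $\varpi(x)$ be the invariant probability vector of $Q(x)$. The averaged field is $\bar v=\sum_i\varpi_iv_i$, and its flow is denoted by $\bar\varphi$.

**Theorem A (fast switching).** *Suppose that every forward orbit of $\bar v$ starting in $M$ meets $\mathcal H$. There is a constant $C$ such that, for every integer $k\ge0$ and every $\lambda\ge C(k+1)$, all stationary laws of the process with rates $\lambda q_{ij}$ belong to $C^k$. For constant matrices $Q$, the constant $C$ can be chosen locally uniformly in $Q$.*

Every averaged orbit approaches the global attractor, and $\mathcal H$ is open. Also, a $C^k$ function supported in $M$ vanishes on $\partial M$ together with its derivatives of order at most $k$. Thus Theorem A proves the Benaïm–Tough conjecture. Section 6 shows that linear growth in $k$ is optimal, and that the hypothesis cannot be replaced by the existence of an accessible point of $\mathcal H$.

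To state an explicit threshold, put
$$
\Lambda_i(\sigma)=\limsup_{t\to\infty}\frac1t\log\max_{x\in M}
\Big\{e^{-\int_0^t(q_i+\operatorname{div}v_i)(\varphi^i_ux)\,du}\,
\|D\varphi^i_t(x)^{-1}\|^\sigma\Big\}.
$$

**Theorem B (explicit threshold).** *Suppose that $x\in\mathcal H_{ij}$ whenever $x\in M$ and $q_{ij}(x)>0$. Let $s\ge0$. If $\Lambda_i(0)<0$ and $\Lambda_i(s)<0$ for every $i$, then every stationary law belongs to $C^s$.*

For two fields, the bracket hypothesis is simply $M\subset\mathcal H$. For any number of fields it holds generically [Lo]. The threshold involves each flow separately and does not depend on the lengths of the brackets.

An *abnormal trajectory* is a locally Lipschitz curve $(x,\xi):(-\infty,0]\to M\times(\mathbb R^d\setminus\{0\})$ for which there are measurable weights $\beta_i\ge0$, with $\sum_i\beta_i=1$, such that almost everywhere
$$
\dot x=\sum_i\beta_iv_i(x),\qquad
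\dot\xi=-\sum_i\beta_iDv_i(x)^{\mathsf T}\xi,\qquad
\beta_i\,\xi\cdot v_i(x)=0\quad(i\in E). \tag{1}
$$

**Theorem C (singularities at arbitrary rates).** *For every stationary law $\pi$, each point of the wave front set of $\pi_j$ is the endpoint $(x(0),\xi(0))$ of an abnormal trajectory. In particular, $\pi$ has a $C^\infty$ density near any point at which no abnormal trajectory ends.*

For analytic fields, Theorem A shows that absolute continuity already implies smoothness under fast switching.

**Corollary D.** *Suppose that, before the modification away from $M$, the $v_i$ are real analytic on $\mathbb R^d$ and $\mathcal H\neq\emptyset$. For the rates $\lambda q_{ij}$, the following are equivalent.*

1. *For some $\lambda>0$, all stationary laws are absolutely continuous.*
2. *$M\subset\mathcal H$.*
3. *For every $k$, all stationary laws belong to $C^k$ when $\lambda$ is large enough.*

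Finally, let $E=\{0,1\}$, let state $j$ be left at a constant rate $\lambda_j>0$, and let $v_j(x)=A(x-jb)$ with $A$ stable. The unique stationary law is carried by the compact, convex, forward invariant set
$$
\Gamma=\Big\{-\int_0^\infty\gamma(u)e^{uA}Ab\,du:\ \gamma:[0,\infty)\to[0,1]\text{ measurable}\Big\}. \tag{2}
$$

**Corollary E.** *The following hold for all $\lambda_0,\lambda_1>0$.*

*(a) Let $A=-\operatorname{diag}(\alpha_1,\dots,\alpha_d)$ with $\alpha_1>\dots>\alpha_d>0$, and let $b=(1,\dots,1)$. Both $\pi_j$ are $C^\infty$ off $\partial\Gamma$, and the singular support of $\pi_0+\pi_1$ is exactly $\partial\Gamma$. For $s\ge0$, we have $\pi\in C^s$ if $s<s_*$ and $\pi\notin C^s$ if $s>s_*$, where*
$$
s_*=\frac{\min(\lambda_0,\lambda_1)-\sum_k\alpha_k}{\alpha_1}.
$$

*(b) Let $A=\begin{pmatrix}-1&-1\\1&-1\end{pmatrix}$ and $b=(1,0)$. Then $\pi$ is $C^\infty$ off an explicit compact set of Hausdorff dimension at most $1+(\log2)/\pi$.*

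Part (a) with $d=2$ proves the interior smoothness conjecture of [BHLM2]. Its sufficient condition for global regularity concerns the setting already studied in [BB]. Part (b) treats the example that motivates Malrieu's question.

### Method

We start from the argument of [CHW, Lemma 1.1, Proposition 3.1, Lemma 3.3], which builds on [BH, BLMZ]. The dynamics preserves absolute continuity, so the singular part of a stationary law is itself stationary. A regular point of the map from holding times to final position creates an absolutely continuous part. For an ergodic law, this excludes a singular part.

We run this argument modulo smooth functions. In that quotient, a stationary law is fixed by the part of the transition kernel carried by nearly critical holding times. The flows expand $C^k$ norms, so one regular point is no longer enough: the critical part must be small enough to overcome the expansion. We prove that *almost all* holding times are regular along suitable itineraries (Lemmas 5 and 7). We then isolate the critical set with a cutoff that depends on the starting point. Its derivatives are large, but they enter only lower-order terms.

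The Neumann series in Lemma 2 is the device of [BT2, §2], and the rates $\Lambda_i$ are weighted versions of the expansion volume rates used in that paper. Integration by parts in jump times appears in [CP] and, for switching systems, in [BHLM1].

## 2. Splitting the transition kernel

A *word* is a sequence $w=(w_1,\dots,w_m)$ in $E$ whose consecutive letters differ. For $t\in[0,\infty)^m$, put $|t|=\sum_kt_k$ and
$$
x_0=x,\qquad x_k=\varphi^{w_k}_{t_k}(x_{k-1}),\qquad
\Phi_{w,t}(x)=x_m,\qquad \Psi_{w,t}=\Phi_{w,t}^{-1}.
$$
We write $\partial_k=\partial/\partial t_k$, reserve $D$ for spatial derivatives, and often omit the subscripts $w,t$. Define
$$
\ell_w(t,x)=\prod_{k<m}q_{w_kw_{k+1}}(x_k)\,
\prod_{k\le m}\exp\Big(-\int_0^{t_k}q_{w_k}(\varphi^{w_k}_ux_{k-1})\,du\Big),
$$
$$
\mathcal C_w(t,x)=\sum_{k\le m}t_k\,\partial_k\Phi\,(\partial_k\Phi)^{\mathsf T},
\qquad \Delta_w=\det\mathcal C_w .
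$$
When all $t_k$ are positive, $\Delta_w(t,x)>0$ exactly when $t$ is a *regular point* of $t\mapsto\Phi_{w,t}(x)$, that is, when this map has rank $d$ at $t$.

Put $L=1+\max_i\|Dv_i\|_\infty$. For $|t|\le T$ we have $\|D\Phi\|,\|D\Psi\|\le e^{LT}$. On the same set, the partial derivatives in $(t,x)$ of $\Phi$, $\Psi$ and $\ell_w$ of orders $1,\dots,N$, and $\ell_w$ itself, are bounded by $C_{N,T}^m$. Indeed, these functions are built in $O(m)$ steps. Each step is a composition or multiplication involving only $d+1$ variables, and multiplies such a bound by a fixed constant. These bounds are summable, since
$$
\sum_w C^m\operatorname{vol}\{t:|t|\le T\}\le\sum_{m\ge1}\frac{(nCT)^m}{m!}<\infty. \tag{3}
$$

An *amplitude* is a family $a=(a_w)$ of smooth functions on $[0,\infty)^m\times\mathbb R^d$ that vanish for $|t|>T$, for some $T$, and whose partial derivatives of order at most $N$ are bounded by $C_N^m$, for every $N$. Let $\mathcal M$ be the space of $n$-tuples of finite signed measures on $M$, with the total variation norm. Define $P_a$ on $\mathcal M$ by
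$$
\int f\,d(P_a\mu)_j=\sum_{w:\,w_m=j}\iint a_w(t,x)f(\Phi_{w,t}x)\,dt\,\mu_{w_1}(dx).
$$

For a probability density $g\in C_c^\infty((0,\infty))$, put $a^g_w=g(|t|)\ell_w$. Start the process at $(x,i)$ and stop it at an independent time with density $g$. The word of visited states and the holding times then have joint law $a^g_w(t,x)\,dt$, with $w_1=i$. Hence every stationary law satisfies
$$
P_{a^g}\pi=\pi. \tag{4}
$$

**Lemma 1 (smoothing).** *Let $a$ be an amplitude, let $\Omega$ be a set of unit vectors, and let $c>0$. Suppose that $\eta\cdot\mathcal C_w(t,x)\eta\ge c$ whenever $\eta\in\Omega$, $x\in M$ and $a_w(t,x)\ne0$. Then, for every $\mu\in\mathcal M$, $j$ and $N$,*
$$
\widehat{(P_a\mu)_j}(r\eta)=O(r^{-N})\quad\text{as }r\to\infty,\text{ uniformly in }\eta\in\Omega.
$$

*Proof.* Fix $w$, $x\in M$ and $\eta\in\Omega$. Put $h(t)=\eta\cdot\Phi_{w,t}(x)$ and
$$
V=\frac{\sum_kt_k(\partial_kh)\,\partial_k}{\sum_kt_k(\partial_kh)^2}.
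$$
The denominator equals $\eta\cdot\mathcal C_w\eta$, so it is at least $c$ on the support of $a_w(\cdot,x)$. We have $Vh=1$, and the $k$th component of $V$ vanishes on the face $t_k=0$. Integration by parts therefore produces no boundary terms. With $\mathcal Db=\operatorname{div}_t(bV)$,
$$
\int a_we^{-\mathrm irh}\,dt=(\mathrm ir)^{-N}\int(\mathcal D^Na_w)e^{-\mathrm irh}\,dt.
$$
The derivative bounds give $|\mathcal D^Na_w|\le C_N^m$, uniformly in $x$ and $\eta$. Integrate in $x$ and sum using (3). ∎

We use two families of Banach spaces of $n$-tuples of functions on $\mathbb R^d$ supported in $M$.

* On $W^{k,1}$, the seminorms are $[f]_\sigma=\sum_i\int\|D^\sigma f_i\|$ for $\sigma=0,\dots,k$.
* On $C^s$, they are $[f]_\sigma=\max_i\sup\|D^\sigma f_i\|$ for $\sigma=0,\dots,\lfloor s\rfloor$. If $s$ is not an integer, we add the Hölder seminorm $[f]_s$ of the top derivatives.

An operator $R$ on one of these spaces has *leading bound* $\theta$ if, for some $C$ and each index $\sigma$,
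$$
[Rf]_\sigma\le\theta[f]_\sigma+C\sum_{\sigma'<\sigma}[f]_{\sigma'}.
$$
Leading bounds add under sums and multiply under composition. If $\theta<1$, then $R$ is a strict contraction for the equivalent norm $\sum_\sigma\kappa^\sigma[f]_\sigma$ when $\kappa>0$ is small enough. This holds however large $C$ is.

**Lemma 2.** *Let $\mathcal B$ be one of these spaces, and let $\pi\in\mathcal M$. Suppose that $R$ has norm less than one on $\mathcal M$, has a leading bound less than one on $\mathcal B$, and satisfies $\pi-R\pi\in C^\infty$. Then $\pi\in\mathcal B$.*

*Proof.* The series $\sum_{l\ge0}R^l(\pi-R\pi)$ converges to $\pi$ in $\mathcal M$. It also converges in $\mathcal B$, which embeds continuously in $\mathcal M$. ∎

For $a\ge0$, define the forward and backward masses
$$
\mathsf F(a)=\sup_{i,\,x\in M}\sum_{w:\,w_1=i}\int a_w(t,x)\,dt,
$$
$$
\mathsf B(a)=\sup_{j,\,y\in M}\sum_{w:\,w_m=j}\int a_w(t,\Psi y)\mathbf 1_M(\Psi y)\,dt.
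$$

**Lemma 3.** *Let $a\ge0$ be an amplitude vanishing for $|t|>T$. Then $\|P_a\|_{\mathcal M}\le\mathsf F(a)$. Moreover, $P_a$ has leading bound $e^{kLT}\mathsf F(a)$ on $W^{k,1}$, and leading bound $2e^{(d+s)LT}\mathsf B(a)$ on $C^s$.*

*Proof.* The first assertion is immediate. On densities,
$$
(P_af)_j(y)=\sum_{w:\,w_m=j}\int b_w(t,y)f_{w_1}(\Psi y)\,dt,
\qquad b_w(t,y)=a_w(t,\Psi y)|\det D\Psi(y)|.
$$
Differentiate $\sigma$ times. The only term containing $D^\sigma f$ has integrand
$$
b_w(t,y)\,D^\sigma f_{w_1}(\Psi y)[D\Psi(y)\,\cdot,\dots,D\Psi(y)\,\cdot]. \tag{5}
$$
All other terms contain lower derivatives of $f$, with smooth coefficients that are summable by (3). Taking the $L^1$ norm of (5) and substituting $x=\Psi y$ gives the bound on $W^{k,1}$. Taking the supremum gives the bound for the integer seminorms of $C^s$.

Now let $s=k+\gamma$ with $0<\gamma<1$, and compare the $k$th derivatives at $y$ and $y'$. The lower terms, and the increments of the coefficients in (5), contribute at most $C\|f\|_{C^k}|y-y'|^\gamma$. The increment of $D^kf\circ\Psi$ is at most $[f]_s(e^{LT}|y-y'|)^\gamma$, and it vanishes unless $\Psi y\in M$ or $\Psi y'\in M$. For each $(w,t)$, evaluate the coefficient at whichever of $y,y'$ has this property. The resulting contribution is at most $2e^{(d+s)LT}\mathsf B(a)[f]_s|y-y'|^\gamma$. ∎

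Fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For an amplitude $a\ge0$, put
$$
a^{(\varepsilon)}=a\,\chi(\Delta/\varepsilon),\qquad a^{(0)}=a\,\mathbf 1_{\{\Delta=0\}}.
$$
For each $\varepsilon>0$, the family $a^{(\varepsilon)}$ is an amplitude.

**Lemma 4.** *For $\varepsilon>0$, the operator $P_a-P_{a^{(\varepsilon)}}$ maps $\mathcal M$ into $C^\infty$. As $\varepsilon\downarrow0$,*
$$
\mathsf F(a^{(\varepsilon)})\to\mathsf F(a^{(0)}),\qquad
\mathsf B(a^{(\varepsilon)})\to\mathsf B(a^{(0)}).
$$

*Proof.* We have $\|\mathcal C_w\|\le Te^{2LT}\max_i\|v_i\|_\infty^2$, independently of $w$. On the support of $a-a^{(\varepsilon)}$ we have $\Delta\ge\varepsilon$, so the least eigenvalue of $\mathcal C_w$ is bounded below there. Apply Lemma 1 with $\Omega$ the whole sphere.

The functions of $x$ or $y$ whose suprema define $\mathsf F(a^{(\varepsilon)})$ and $\mathsf B(a^{(\varepsilon)})$ are upper semicontinuous, by Fatou's lemma, (3), and the closedness of $M$. They decrease pointwise to the corresponding functions for $a^{(0)}$. For a decreasing family of upper semicontinuous functions on a compact set, the maxima converge to the maximum of the limit. ∎

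## 3. Proof of Theorem A

We use the following elementary fact:

**(Z)** *At almost every zero of a smooth function, all its derivatives vanish.*

Indeed, each set $\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\ne0\}$ is a hypersurface, and so has measure zero.

Call a word *complete* if it contains every letter of $E$.

**Lemma 5.** *For each compact $H\subset\mathcal H$ there are $N$ and $\delta>0$ with the following property. If $x\in H$ and $w$ is a concatenation of $N$ complete words, of any lengths, then almost every $t$ with $|t|<\delta$ is a regular point of $t\mapsto\Phi_{w,t}(x)$.*

*Proof.* By compactness and the Jacobi identity, there are $r$ and $c>0$ such that, for every $x\in H$ and every unit vector $\xi$, some bracket
$$
Z=[v_{j_1},[v_{j_2},\dots,[v_{j_{p-1}},v_{j_p}]\dots]],\qquad 1\le p\le r,
$$
satisfies $|\xi\cdot Z(x)|\ge c$. Take $N=dr$, and divide $w$ into $d$ consecutive groups of $r$ complete words.

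For a diffeomorphism $G$, write $G^*Y=(DG)^{-1}Y\circ G$. Put $\varphi_k=\varphi^{w_k}_{t_k}$. Then
$$
Y_k(t):=D\Phi(x)^{-1}\partial_k\Phi(x)=(\varphi_1^*\cdots\varphi_k^*v_{w_k})(x)
$$
depends only on $t_1,\dots,t_k$. We show by induction on $e\le d$ that, for almost every $t$, the vectors $Y_k$ from the first $e$ groups span a space of dimension at least $e$.

Let $e<d$, and fix the times of the first $e$ groups. If their vectors span $\mathbb R^d$, there is nothing to prove. Otherwise choose a unit vector $\xi$ orthogonal to them, and a bracket $Z$ as above. Group $e+1$ contains positions $k_1<\dots<k_p$ with $w_{k_l}=j_l$. Since $\frac d{du}(\varphi^i_u)^*Y=(\varphi^i_u)^*[v_i,Y]$,
$$
\partial_{k_1}\cdots\partial_{k_{p-1}}Y_{k_p}
=\big(G_1^*\operatorname{ad}_{v_{j_1}}G_2^*\cdots
\operatorname{ad}_{v_{j_{p-1}}}G_p^*v_{j_p}\big)(x). \tag{6}
$$
Here each $G_l$ is a composition of flows of total duration less than $\delta$.

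Regard $G_l$ as the flow of a time-dependent field. Gronwall's inequality shows that $G_l-\mathrm{id}$ is $O(\delta)$ in each fixed $C^q$ norm, with a constant independent of the number of switches. Thus (6) equals $Z(x)+O(\delta)$, uniformly in $x$, $w$ and $t$.

For $\delta$ small enough, the function $\xi\cdot Y_{k_p}$ of the remaining times therefore has a derivative of order $p-1$ that never vanishes on $\{|t|<\delta\}$. By (Z), this function is nonzero almost everywhere. So group $e+1$ increases the dimension for almost every choice of the remaining times. Fubini's theorem completes the induction. ∎

The next lemma contains two standard fast-switching estimates. Call a time interval *complete* if $I$ visits every state during it.

**Lemma 6.** *Use the rates $\lambda q_{ij}$ with $\lambda\ge1$, and fix $T_0,\rho,\delta>0$ and $N$. There are $C,c>0$ such that, from every initial state $(x,i)\in M\times E$, each of the following events has probability at most $Ce^{-c\lambda}$:*

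*(a) $\sup_{u\le T_0}|X_u-\bar\varphi_u(x)|>\rho$;*

*(b) fewer than $N$ of the intervals $[l/\lambda,(l+1)/\lambda)\subset[0,\delta]$, $l=0,1,\dots$, are complete.*

*Proof.* (a) By irreducibility, $\varpi$ is smooth near $M$. So is the solution of
$$
\sum_jQ_{ij}z_j=\bar v-v_i,\qquad\sum_i\varpi_iz_i=0.
$$
Extend $\bar v$ to a smooth compactly supported field. Dynkin's formula for the function $x+\lambda^{-1}z_i(x)$ gives
$$
X_u=x+\int_0^u\bar v(X_r)\,dr+\mathcal N_u+O(\lambda^{-1}),\qquad u\le T_0,
$$
where $\mathcal N$ is a compensated jump martingale whose jumps have size $O(\lambda^{-1})$ and rate $O(\lambda)$. For each coordinate $\mathcal N^l$ and $0<\kappa\le1$, the processes $\exp(\pm\kappa\lambda\mathcal N^l_u-C'\kappa^2\lambda u)$ are therefore supermartingales. The maximal inequality gives
$$
\mathbb P\Big(\sup_{u\le T_0}|\mathcal N^l_u|>\rho'\Big)
\le2e^{-\lambda(\kappa\rho'-C'\kappa^2T_0)}.
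$$
Choose $\rho'$ and then $\kappa$ small, and apply Gronwall's inequality.

(b) The chain with frozen rate matrix $Q(x)$ visits every state before time one with probability at least $2p>0$, uniformly in $(x,i)\in M\times E$. During time $1/\lambda$ the position moves by $O(1/\lambda)$. After rescaling time, $I$ can therefore be coupled with the frozen chain with failure probability $O(1/\lambda)$. For large $\lambda$, each interval is complete with conditional probability at least $p$, given the past. A binomial tail bound finishes the proof. ∎

*Proof of Theorem A.* By compactness there are $T_0,\rho>0$ such that each $x\in M$ has a time $u(x)\le T_0$ for which the closed ball of radius $3\rho$ about $\bar\varphi_{u(x)}(x)$ lies in $\mathcal H$. Apply Lemma 5 to
$$
H=\{y\in M:\operatorname{dist}(y,\mathcal H^c)\ge\rho\}.
$$
Decrease $\delta$ so that $\delta\le1$ and $\delta\max_i\|v_i\|_\infty\le\rho$. Put $T=T_0+2$, choose $g$ supported in $(T_0+1,T)$, and let $a=a^g$ be the amplitude for the rates $\lambda q_{ij}$.

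Start at $(x,i)$. By Lemma 6 and the Markov property, outside an event of probability $Ce^{-c\lambda}$, the window $[u(x),u(x)+\delta]$ has two properties: $X$ stays in $H$ throughout it, and it contains $2N+1$ disjoint complete intervals.

No holding interval contains a complete interval, because $n\ge2$. Hence the holding intervals meeting the second, fourth, …, $2N$th complete intervals lie inside the window and give $N$ disjoint complete subwords. Including the letters between them, we obtain a consecutive subword that starts at a point of $H$, lasts less than $\delta$, and is a concatenation of $N$ complete words.

Fix the full word and the position of this subword. Once the earlier holding times are fixed, Lemma 5 gives rank $d$ for almost every choice of the subword's times satisfying these conditions. The later flows are diffeomorphisms and preserve the rank. The holding times have a density, and there are only countably many words and positions. So $\Delta>0$ almost surely on the good event, which means that
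$$
\mathsf F(a^{(0)})\le Ce^{-c\lambda}.
$$

By Lemma 4, choose $\varepsilon$, depending on $\lambda$, such that $\mathsf F(a^{(\varepsilon)})\le2Ce^{-c\lambda}$. Put $R=P_{a^{(\varepsilon)}}$. By (4) and Lemma 4, $\pi-R\pi$ is smooth. By Lemma 3, both the norm of $R$ on $\mathcal M$ and its leading bound on $W^{k+d+1,1}$ are at most
$$
2C\exp\big((k+d+1)LT-c\lambda\big).
$$
This is less than one when $\lambda\ge C''(k+1)$, for a suitable $C''$. Lemma 2 gives $\pi\in W^{k+d+1,1}\subset C^k$.

For constant matrices near a given $Q$, the averaged flows are uniformly close on $[0,T_0]$. After decreasing $\rho$, the same $T_0,\rho,H,N,\delta$ therefore work for all of them. The constants in Lemma 6 are also locally uniform in $Q$. This proves the last assertion. ∎

## 4. Proof of Theorem B

Under the pairwise bracket condition, no restriction on the duration is needed.

**Lemma 7.** *Fix $x\in\mathbb R^d$ and a word $w$ of length $d+1$. Almost every $t$ such that $x_k\in\mathcal H_{w_kw_{k+1}}$ for $k=1,\dots,d$ is a regular point of $t\mapsto\Phi_{w,t}(x)$.*

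*Proof.* Let $\Sigma$ be an embedded submanifold. Suppose that smooth fields $Y,Z$ are tangent to $\Sigma$ at almost every point of a measurable set $S\subset\Sigma$. Then the same is true of $[Y,Z]$. Indeed, let $h$ be a local defining map for $\Sigma$. The functions $Yh$ and $Zh$ vanish almost everywhere on $S$. By (Z) on $\Sigma$, so do their tangential derivatives. Hence
$$
[Y,Z]h=Y(Zh)-Z(Yh)=0\quad\text{almost everywhere on }S.
$$
By induction, all iterated brackets of $Y$ and $Z$ are tangent to $\Sigma$ almost everywhere on $S$.

Assume first that $v_{w_1}(x)\ne0$. Put $F_r(t_1,\dots,t_r)=x_r$, so that $F_1$ is an immersion. For $r<d$, cover the open set where $F_r$ is an immersion by countably many open sets on which it is an embedding. Let $\Sigma$ be the image of one of them.

The field $v_{w_r}$ is tangent to $\Sigma$, since $v_{w_r}\circ F_r=\partial_rF_r$. The map $F_{r+1}$ fails to be an immersion exactly when $v_{w_{r+1}}$ is also tangent to $\Sigma$ at $x_r$. At almost every such point, all brackets of these two fields are tangent to $\Sigma$. As $r<d$, this gives $x_r\notin\mathcal H_{w_rw_{r+1}}$. By induction and Fubini's theorem, $F_d$ has rank $d$ for almost every $t$ in the statement.

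If $v_{w_1}(x)=0$, then $x_1=x$. The condition $x\in\mathcal H_{w_1w_2}$ forces $v_{w_2}(x)\ne0$, since all brackets vanish at a common zero. Apply the first case to $(w_2,\dots,w_{d+1})$. ∎

*Proof of Theorem B.* Define the transport and jump operators by
$$
(U_t\mu)_i=(\varphi^i_t)_*\Big(e^{-\int_0^tq_i\circ\varphi^i_u\,du}\mu_i\Big),
\qquad (J\mu)_j=\sum_{i\ne j}q_{ij}\mu_i.
$$

*Step 1: $U_t$ decays exponentially.* On $\mathcal M$ this follows from $\min_Mq_i>0$. On densities, $(U_tf)_i=b\cdot(f_i\circ\Psi)$, where $\Psi=\varphi^i_{-t}$ and
$$
b(\varphi^i_tx)=\exp\Big(-\int_0^t(q_i+\operatorname{div}v_i)(\varphi^i_ux)\,du\Big).
$$
For $0\le\sigma\le s$ and $z>0$ we have $z^\sigma\le\max(1,z^s)$. The hypotheses therefore give a time $t=t_0$ such that, for every $i$,
$$
b(y)\|D\Psi(y)\|^\sigma\le\tfrac14
\quad\text{whenever }\Psi y\in M,\ 0\le\sigma\le s.
$$

The computation in Lemma 3 now shows that $U_{t_0}$ has leading bound $1/2$. For the Hölder seminorm, one refinement is needed. By symmetry we may assume $\Psi y\in M$. If $|y-y'|\le r$, with $r$ small, use
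$$
|\Psi y-\Psi y'|\le(\|D\Psi(y)\|+Cr)|y-y'|.
$$
Pairs with $|y-y'|>r$ contribute only a multiple of $\|f\|_{C^{\lfloor s\rfloor}}$.

The same argument applies to $C^\sigma$ for each index $\sigma$ of $C^s$. The operators $U_t$, $t\le t_0$, are uniformly bounded on these spaces. By the semigroup property,
$$
\|U_t\|_{\mathcal M}+\|U_t\|_{C^\sigma}\le Ce^{-ct}. \tag{7}
$$

*Step 2: reduction to bounded times.* Decomposing at the last jump before time $u$ gives $\pi=U_u\pi+\int_0^uU_tJ\pi\,dt$. Let $u\to\infty$ and iterate:
$$
\pi=\int_{[0,\infty)^{d+1}}U_{t_{d+1}}J\cdots U_{t_1}J\pi\,dt. \tag{8}
$$
Choose a smooth $\zeta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,T-1]$ and to $0$ on $[T,\infty)$. Put $a_w=\zeta(|t|)\ell_w$ for words of length $d+1$, and $a_w=0$ otherwise. Then (8) reads
$$
\pi=P_aJ\pi+R_T\pi,
$$
where $R_T$ is the operator in (8) with the factor $1-\zeta(|t|)$ inserted. The operator $J$ is bounded on all our spaces. By (7), we can fix $T$ so large that $R_T$ has norm less than $1/2$ on $\mathcal M$ and leading bound less than $1/2$ on $C^s$.

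*Step 3: the critical masses vanish.* If $x\in M$ and $a_w(t,x)>0$, then $x_k\in M$ and $q_{w_kw_{k+1}}(x_k)>0$ for $1\le k\le d$. So $x_k\in\mathcal H_{w_kw_{k+1}}$, and Lemma 7 gives $\mathsf F(a^{(0)})=0$.

For fixed $y$, the map $t\mapsto\Psi_{w,t}y$ is the holding-time map for the reversed word and the fields $-v_i$. Its switching points are those of the forward path from $x=\Psi_{w,t}y$. Differentiating $\Phi_{w,t}(\Psi_{w,t}y)=y$ gives
$$
\partial_k\Phi(x)=-D\Phi(x)\,\partial_k\Psi(y),
$$
so the two maps have the same rank at $t$. Lemma 7 applied to the fields $-v_i$ therefore gives $\mathsf B(a^{(0)})=0$.

By Lemmas 3 and 4, for small $\varepsilon$ the operator $R=P_{a^{(\varepsilon)}}J+R_T$ has norm less than one on $\mathcal M$ and leading bound less than one on $C^s$. Moreover, $\pi-R\pi=(P_a-P_{a^{(\varepsilon)}})J\pi$ is smooth. Lemma 2 gives $\pi\in C^s$. ∎

## 5. Proof of Theorem C

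Given $w,t$ and $x\in M$, parametrize the switched path from $x$ by $u\in[-|t|,0]$. Let $\beta_i(u)$ be the indicator that field $i$ is active. Solve the second equation of (1) with $\xi(0)=\eta$. On the $k$th holding interval, $\xi\cdot v_{w_k}$ is constant and equals $\eta\cdot\partial_k\Phi$. Consequently
$$
\eta\cdot\mathcal C_w(t,x)\eta
=\int_{-|t|}^0\sum_i\beta_i(u)\big(\xi(u)\cdot v_i(x(u))\big)^2\,du. \tag{9}
$$

Suppose that $(y_0,\eta_0)$, with $|\eta_0|=1$, is not the endpoint of an abnormal trajectory. We claim that there are $T,c>0$ such that, for every word $w$,
$$
x\in M,\quad |t|\ge T,\quad |\Phi_{w,t}x-y_0|\le c,\quad |\eta-\eta_0|\le c
\quad\Longrightarrow\quad \eta\cdot\mathcal C_w(t,x)\eta\ge c. \tag{10}
$$

Otherwise there is a sequence of switched paths in $M$ whose durations tend to infinity, whose endpoints and final covectors tend to $(y_0,\eta_0)$, and for which (9) tends to zero. On every bounded interval, the pairs $(x,\xi)$ are uniformly bounded and uniformly Lipschitz. Along a subsequence they converge locally uniformly on $(-\infty,0]$, while the weights $\beta$ converge weak-$*$ in $L^\infty$ on bounded intervals.

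The two differential equations in (1), and the integrand in (9), are linear in $\beta$. Hence the limit solves these equations and satisfies $\sum_i\beta_i(\xi\cdot v_i)^2=0$ almost everywhere. Its covector never vanishes, because it solves a linear equation with $\xi(0)=\eta_0$. The limit is thus an abnormal trajectory ending at $(y_0,\eta_0)$. This contradiction proves (10).

Choose $g$ supported in $(T,T+1)$. Choose a smooth $\psi$ supported in the ball of radius $c$ about $y_0$ and equal to $1$ near $y_0$. For the amplitude $a_w=a^g_w\cdot\psi\circ\Phi_{w,t}$, equation (4) gives $P_a\pi=\psi\pi$. By (10) and Lemma 1, $\widehat{\psi\pi_j}$ decays faster than every power in a conic neighbourhood of $\eta_0$. So $(y_0,\eta_0)$ is not in the wave front set of $\pi_j$.

The final assertion follows because the singular support is the projection of the wave front set. ∎

## 6. Applications and sharpness

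### Proof of Corollary D

Theorem A gives $2\Rightarrow3$, and $3\Rightarrow1$ is clear. For analytic fields, the dimension of the span of all brackets is constant along each integral curve [Na]. Hence $M\setminus\mathcal H$ is compact and forward invariant. It is Lebesgue null, because it lies in the zero set of an analytic determinant that is not identically zero. If it is nonempty, it carries a stationary law for every $\lambda$, and this law is singular. This proves $1\Rightarrow2$. ∎

### Proof of Corollary E

Take $M=\Gamma$. In both cases, the constant fields $Ab,A^2b,\dots$ belong to the Lie algebra generated by $v_0,v_1$ and span $\mathbb R^d$.

Along an abnormal trajectory, put $p_j=\xi\cdot v_j(x)$. Then $p_0p_1=0$ almost everywhere, and hence everywhere. Moreover,
$$
p_0(u)-p_1(u)=\xi(0)\cdot e^{-uA}Ab \tag{11}
$$
is analytic and not identically zero. On an interval where (11) does not vanish, the relatively closed sets $\{p_0=0\}$ and $\{p_1=0\}$ are disjoint and cover the interval. One of them is therefore the whole interval. So the trajectory follows one field at a time, and can switch only at zeros of (11).

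**Part (a).** A nontrivial linear combination of $r+1$ distinct real exponentials has at most $r$ real zeros, counted with multiplicity, by Rolle's theorem. Any $r$ distinct points can be prescribed as its zeros, by linear algebra. These are then its only zeros, and it changes sign at each of them.

A point of $\Gamma$ lies on $\partial\Gamma$ exactly when it maximizes a nonzero linear functional $\nu$ on $\Gamma$. In (2), this means that $\gamma$ is almost everywhere the indicator of
$$
\Big\{u:\sum_k\nu_k\alpha_ke^{-\alpha_ku}>0\Big\}.
$$
Thus $\partial\Gamma$ consists precisely of the points given by $\{0,1\}$-valued controls with at most $d-1$ switches.

The position along an abnormal trajectory is bounded, so its endpoint is given by (2) with $\gamma(u)=\beta_1(-u)$. By (11), this control has at most $d-1$ switches. The endpoint therefore lies on $\partial\Gamma$, and Theorem C gives smoothness off $\partial\Gamma$.

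Conversely, fix $y\in\partial\Gamma$ and its control $\gamma$. In the stationary process, $X_0$ is given by (2) with control $u\mapsto I_{-u}$. With probability at least $c\varepsilon^{C}$, this control has the same pattern as $\gamma$ up to time $\alpha_d^{-1}\log(1/\varepsilon)$, with each switching time displaced by at most $\varepsilon$. On that event, $|X_0-y|=O(\varepsilon)$. A density that is smooth near $y$ and vanishes outside $\Gamma$ would vanish to infinite order at $y$, contradicting this lower bound. So $y$ is in the singular support.

Here $\Lambda_j(\sigma)=-\lambda_j+\sum_k\alpha_k+\sigma\alpha_1$. Theorem B gives $\pi\in C^s$ for $0\le s<s_*$.

Suppose now that $\pi\in C^s$. Since $\Gamma\subset[0,1]^d$, the density of $\pi_0$ vanishes for $x_1<0$, and so it is $O(x_1^s)$ on $\Gamma$. Also $\varphi^0_t(\Gamma)\subset\prod_k[0,e^{-\alpha_kt}]$. Considering paths that do not jump gives
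$$
e^{-\lambda_0t}\pi_0(\Gamma)\le\pi_0(\varphi^0_t\Gamma)
\le Ce^{-(s\alpha_1+\sum_k\alpha_k)t}.
$$
Thus $\lambda_0\ge s\alpha_1+\sum_k\alpha_k$. The symmetry $x\mapsto b-x$ gives the same inequality for $\lambda_1$. Hence $s\le s_*$.

**Part (b).** In this paragraph $\pi$ denotes the number. The zeros of (11) are spaced $\pi$ apart. At each of them $p_0=p_1=0$, so $\xi$ is orthogonal to both $Ax$ and $Ab$. Hence $x=zb$ for some real $z$.

Since $e^{\pi A}=-e^{-\pi}\mathrm{Id}$, successive values of $z$ are related by one of the maps
$$
f_j(z)=j-e^{-\pi}(z-j),\qquad j=0,1.
$$
These values are bounded in the past, so they lie in the attractor $K$ of $\{f_0,f_1\}$. This is a Cantor set of Hausdorff and box dimension $(\log2)/\pi$. By Theorem C, the singular support is contained in
$$
\{\varphi^j_u(zb):\ j\in\{0,1\},\ z\in K,\ 0\le u\le\pi\}.
$$
This set is the union of two Lipschitz images of $K\times[0,\pi]$, which gives the dimension bound. ∎

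Part (a) shows that the threshold in Theorem B cannot be lowered in general, and that the linear dependence on $k$ in Theorem A is optimal.

### An accessible Hörmander point is not enough

Let $M=[-1,1]\times[0,1]$. Choose a smooth $h$ with $h([-1,1])\subset[0,1]$, $h=0$ on $[-\frac12,\frac12]$, and $h'(1)\ne0$. Switch at rate $\lambda$ between
$$
v_\pm(x)=(\pm1-x_1,\ h(x_1)-x_2).
$$
The point $(1,h(1))$ attracts every orbit of $v_+$. It lies in $\mathcal H$, because $v_+-v_-=(2,0)$ and $[v_+-v_-,v_+]=(-2,2h'(x_1))$. So the stationary law is unique and absolutely continuous [BH, BLMZ].

The averaged flow multiplies $x_1$ by $e^{-u}$. By Lemma 6(a), for large $\lambda$ the strip $\{|x_1|\le\frac14\}$ has positive stationary mass. From this strip, with probability at least $e^{-1/2}$, the process stays in $\{|x_1|\le\frac12\}$ for one unit of time and ends in the strip again. During that time $\dot X_2=-X_2$. By stationarity,
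$$
\pi\{0\le x_2\le e^{-m}\}\ge ce^{-m/2}\qquad(m=1,2,\dots).
$$
The density is therefore unbounded for all sufficiently large $\lambda$. Here the averaged flow has an equilibrium at the origin, outside $\mathcal H$, so the hypothesis of Theorem A fails.

## References

[BB] M. Benaïm and A. Bichard, *Regularity of invariant densities for random switching between two linear ODEs in $\mathbb R^d$*, arXiv:2406.17891.

[BH] Y. Bakhtin and T. Hurth, *Invariant densities for dynamical systems with random switching*, Nonlinearity 25 (2012).

[BHLM1] Y. Bakhtin, T. Hurth, S. D. Lawley and J. C. Mattingly, *Smooth invariant densities for random switching on the torus*, Nonlinearity 31 (2018), 1331–1350.

[BHLM2] Y. Bakhtin, T. Hurth, S. D. Lawley and J. C. Mattingly, *Singularities of invariant densities for random switching between two linear ODEs in 2D*, SIAM J. Appl. Dyn. Syst. 20 (2021); arXiv:2009.01299.

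[BHM] Y. Bakhtin, T. Hurth and J. C. Mattingly, *Regularity of invariant densities for 1D systems with random switching*, Nonlinearity 28 (2015), 3755–3787.

[BLMZ] M. Benaïm, S. Le Borgne, F. Malrieu and P.-A. Zitt, *Qualitative properties of certain piecewise deterministic Markov processes*, Ann. Inst. H. Poincaré Probab. Statist. 51 (2015), 1040–1075.

[BT1] M. Benaïm and O. Tough, *Regularity of the stationary density for systems with fast random switching*, arXiv:2212.03632.

[BT2] M. Benaïm and O. Tough, *On invariant distributions of Feller Markov chains with applications to dynamical systems with random switching*, arXiv:2310.17543.

[CHW] D. Czapla, K. Horbacz and H. Wojewódka-Ściążko, *On absolute continuity of invariant measures associated with a piecewise-deterministic Markov processes with random switching between flows*, arXiv preprint, April 2020.

[CP] E. Carlen and É. Pardoux, *Differential calculus and integration by parts on Poisson space*, in Stochastics, Algebra and Analysis in Classical and Quantum Dynamics, Kluwer, 1990.

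[Lo] C. Lobry, *Une propriété générique des couples de champs de vecteurs*, Czechoslovak Math. J. 22 (1972).

[Ma] F. Malrieu, *Some simple but challenging Markov processes*, arXiv:1412.7516.

[Na] T. Nagano, *Linear differential systems with singularities and an application to transitive Lie algebras*, J. Math. Soc. Japan 18 (1966).
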